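\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\hr}{\hat r}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Random walks with arbitrary random rates:\\
localization, scaling limits and aging\\ in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the symmetric walk on $\Z$ whose mean waiting times
$\tau_x$ are i.i.d.\ with distribution $F$, and let
$q_t=\E\sum_x\P(X_t=x\,|\,\tau)^2$. Fontes, Isopi and Newman proved that,
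when the tail of $F$ varies regularly with exponent $\alpha\in(0,1)$, the walk
has a scaling limit and $q_t$ has a positive limit. We make no assumption
on $F$. We determine $q_t$ up to absolute constants, and we find its exact
asymptotics whenever it is small. For the critical tail $1/u$ this gives
$q_t\sim 4G/(\pi\log t)$, where $G$ is Catalan's constant. We show that in almost
every environment the walk concentrates on one site at arbitrarily large
times if and only if $\E\tau_0=\infty$, answering a question of Croydon and
Muirhead. Finally, we prove that $X_t$ has a nontrivial limit law under some
normalization if and only if $\E(\tau_0\wedge b)$ varies regularly in $b$.
The same condition is necessary and sufficient for the aging function to converge.
\end{abstract}

\section{Introduction}

This paper treats localization and aging for the one-dimensional random walk
with random rates, also called the Bouchaud trap model, for an arbitrary law
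of the rates.

\begin{defin} {\em (The walk and its environment)}
Let $\tau=(\tau_x:x\in\Z)$ be i.i.d.\ in $(0,\infty)$, with distribution
function $F$ and tail $\bar F=1-F$. Given $\tau$, the walk $X$ waits at $x$ for an
exponential time of mean $\tau_x$ and then jumps to $x\pm1$ with equal
probabilities. The symbols $P_x,E_x$ refer to the walk started at $x$ in the
environment $\tau$. The symbols $\P,\E$ include the average over $\tau$,
with $X_0=0$.
\end{defin}

The amount of localization at time $t$ is
\begin{equation}
q_t=\E\sum_{x\in\Z}P_0(X_t=x)^2 ,
\end{equation}
the probability that two independent walkers in the same environment are at
the same site. Fontes, Isopi and Newman \cite{FIN02} assumed that
\begin{equation}\label{rv}
\bar F(u)=u^{-\alpha}L(u),\qquad L\ \text{slowly varying},
\end{equation}
with $0<\alpha<1$. They proved that the rescaled walk converges in law to a
singular diffusion in a random environment, and that
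$q_t\to q_\infty(\alpha)>0$. They also obtained aging: for every $\theta>0$ the function
\begin{equation}
R(t,s)=\P(X_{t+s}=X_t)
\end{equation}
has a limit as $t\to\infty$ with $s=\theta t$.

These results were extended to other jump rates by Ben Arous and \v Cern\'y
\cite{BC} and to resistance spaces by Noda \cite{No}, in both cases for
$0<\alpha<1$. Muirhead \cite[Corollaries 1.4 and 1.5]{Mu} settled the case
$\alpha=0$. There too the rescaled position has a nondegenerate limit law, and the two largest
atoms of $P_0(X_t\in\cdot)$ converge in law to those of a pair
$(\mathcal U,1-\mathcal U)$ with $\mathcal U$ uniform; hence $q_t\to2/3$.
For Pareto tails there are heat kernel estimates and rates of convergence
\cite{ACK,Oi}. On nonrigorous grounds, Bertin and Bouchaud \cite{BB} predicted
that $q_t$ has order $t^{(1-\alpha)/2}$ for $1<\alpha<2$ and order $t^{-1/2}$
for $\alpha>2$, and that $q_\infty(\alpha)$ vanishes linearly at $\alpha=1$.

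We show that, for every $F$, localization is governed by the truncated mean
$m(b)=\E(\tau_0\wedge b)$.

\begin{defin} {\em (Depth and length scales)}
For $t>0$, let $b=b_t$ solve $b^2/m(b)=t$, and set
\begin{equation}\label{kappa}
n_t=\frac{b}{m(b)},\qquad
\kappa_t=\frac{\E(\tau_0\wedge b)^2}{b\,m(b)}
=2\int_0^1\Big(1-\frac{m(bv)}{m(b)}\Big)\,dv .
\end{equation}
\end{defin}

The solution $b_t$ exists and is unique, since $b/m(b)$ is continuous,
nondecreasing and at least $1$. By time $t=n_tb_t$ the walk explores about $n_t$ sites, and a trap
of depth $b_t$ can hold it for a time of order $t$. Let $g$ be the standard
normal density, and for $0<v\le\infty$ put
\begin{equation}\label{Phi}
\pi_v(y)=2\int_0^\infty e^{-2\ell/v}g(|y|+\ell)\,d\ell,\qquad
\Phi(v)=\int_{-\infty}^\infty\pi_v(y)^2\,dy .
\end{equation}

\begin{teo}\label{T1}
Let $F$ be any distribution on $(0,\infty)$.
\begin{enumerate}
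\item[(a)] There are absolute constants $c,C\in(0,\infty)$ such that
$c\,\kappa_t\le q_t\le C\kappa_t$ for all $t>0$.
\item[(b)] As $\kappa_t\to0$, uniformly in $F$ and $t$,
\[
q_t=(1+o(1))\;n_t\,\E\,\Phi(\tau_0/b_t).
\]
\item[(c)] $\limsup_{t\to\infty}q_t\le2/3$, and $q_t\to2/3$ if and only if
$\bar F$ is slowly varying.
\end{enumerate}
\end{teo}

To state some consequences, let $\xi,\xi'$ be the absolute values of two
independent standard normal variables, and set
\begin{equation}\label{chi}
\chi_\alpha=2^{-\alpha}\,\Gamma(1+\alpha)\,
\E\int_{|\xi-\xi'|}^{\xi+\xi'}z^{-\alpha}dz,\qquad 0<\alpha<2 .
\end{equation}
We shall see that $\chi_1=2G/\pi\approx0.583$, where $G$ is Catalan's constant.

\begin{cor}\label{C1}
\begin{enumerate}
\item[(a)] $q_t\to0$ if and only if $m$ is slowly varying. Also,
$\liminf q_t>0$ if and only if $\limsup_{b\to\infty}m(\delta b)/m(b)<1$ for some
$\delta\in(0,1)$.
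\item[(b)] If \eqref{rv} holds with $1\le\alpha<2$, then
$q_t\sim\chi_\alpha\,n_t\bar F(b_t)$.
\item[(c)] If $\E(\tau_0\wedge b)^2$ is slowly varying in $b$, then
$q_t\sim\kappa_t/(2\sqrt\pi)$.
\item[(d)] $q_\infty(\alpha)\sim(2G/\pi)(1-\alpha)$ as $\alpha\uparrow1$.
\end{enumerate}
\end{cor}

For example, if $\bar F(u)=u^{-\alpha}$ for $u\ge1$ and $\mu=\E\tau_0$, then
\begin{equation}
q_t\sim
\begin{cases}
4G/(\pi\log t), & \alpha=1,\\
\chi_\alpha\,\mu^{-(1+\alpha)/2}\,t^{(1-\alpha)/2}, & 1<\alpha<2,\\
(\log t)/(4\sqrt{2\pi t}), & \alpha=2,\\
\E\tau_0^2/(2\mu^{3/2}\sqrt{\pi t}), & \alpha>2 .
\end{cases}
\end{equation}
This proves the predictions of \cite{BB} quoted above and supplies the
constants. It also shows that their approximate formula
$q_\infty(\alpha)\approx\frac23(1-\alpha)$ is not exact.

In a fixed environment the threshold for localization is different. For
$0<\alpha<1$ it was shown in \cite{FIN99} that $\sup_xP_0(X_t=x)$ almost surely
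does not tend to $0$. Croydon and Muirhead \cite{CM} proved that its upper limit
is $1$ for Pareto tails with $0<\alpha\le1$, and that it tends to $0$ when the
mean is finite. They asked whether the upper limit is $1$ for every law of infinite mean,
perhaps under regularity conditions. No such condition is needed.

\begin{teo}\label{T2}
For every $F$, almost surely,
\[
\limsup_{t\to\infty}\ \sup_xP_0(X_t=x)=
\begin{cases}1,&\E\tau_0=\infty,\\0,&\E\tau_0<\infty.\end{cases}
\]
\end{teo}

This has a consequence for the voter model with random rates of \cite{FIN99}.
Started from independent fair signs $s_x$, its mean spin at the origin is
$\sum_xP_0(X_t=x)s_x$. The infinitely many localization sites in
Theorem~\ref{T2} are determined by $\tau$. So whenever the mean is infinite,
this quantity almost surely has upper limit $1$ and lower limit $-1$.

Our last theorem is a converse to the convergence and aging results of
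\cite{FIN02}. It plays the role that the Dynkin--Lamperti theorem plays for
renewal processes.

\begin{teo}\label{T3}
For every $F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $m$ is regularly varying at infinity. That is, either \eqref{rv}
holds with $0\le\alpha<1$, or $m$ is slowly varying.
\item[(ii)] For some $a_t>0$, the variable $X_t/a_t$ converges in law under $\P$ to a
limit that is not identically zero.
\item[(iii)] $\lim_{t\to\infty}R(t,\theta t)$ exists for every $\theta>0$.
\item[(iv)] $\P(X_t=0)$ is regularly varying at infinity.
\end{enumerate}
\end{teo}

In particular the hypothesis of \cite{FIN02} cannot be weakened. If (ii) holds
and $q_t$ tends neither to $0$ nor to $2/3$, then \eqref{rv} holds with
$0<\alpha<1$. The possible limit \emph{processes} of a larger class of trapped
walks were classified in \cite{BCCR}. In (ii) we assume only the convergence
of one averaged marginal, with an arbitrary normalization, and the conclusion concerns $F$.

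Section~2 contains a heat kernel bound that is uniform in $F$. It is useful
because its random factor does not depend on the depth of the target site.
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.
The last proof uses Krein's inverse spectral theorem for strings. The passage
from a random chain to a deterministic string goes back to Frisch and Lloyd
\cite{FL} and Kotani \cite{Ko}. Standard facts on regular variation are taken
from \cite{BGT} and \cite[Chapters VIII and XIII]{Fe}.

One question remains open. Theorem~\ref{T1} identifies the laws for which $q_t$ tends to
$0$ or to $2/3$. We have not been able to decide whether convergence of $q_t$
alone, to a value strictly between these, forces \eqref{rv}.

\section{The heat kernel bound}

The constants $c,C$ are absolute and may change from line to line, and $\asymp$ means
equality up to such constants. We often drop the subscript $t$. Both $n_t$ and
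$b_t$ are nondecreasing and unbounded, and $n_t^2/t=1/m(b_t)$. Hence
\begin{equation}\label{scales}
1\le n_{st}/n_t\le\sqrt s,\qquad \sqrt s\le b_{st}/b_t\le s\qquad(s\ge1).
\end{equation}
Put $\sigma_t=\tau_0/b_t$ and $\eta_t=\sigma_t\wedge1$. Then
\[
n\,\E\eta=1,\qquad n\,\E\eta^2=\kappa,\qquad 1/n\le\kappa\le1 .
\]
Markov's inequality, applied after truncation at $b$, gives
\begin{equation}\label{mass}
\P(\tau_1+\dots+\tau_k>\delta b)\le k/(\delta n),\qquad0<\delta\le1 .
\end{equation}

Let $T_y$ be the hitting time of $y$, and let $p_t(x,y)=P_x(X_t=y)/\tau_y$ be
the symmetric heat kernel. Write
\[
f_t(x)=P_x(X_t=0),\qquad h_t(x)=P_x(T_0\le t),\qquad r(t)=f_t(0).
\]
Translation invariance gives
\begin{equation}\label{shift}
\P(X_t=x)=\E f_t(-x),\qquad q_t=\E\sum_xf_t(x)^2,\qquad
R(t,s)=\E\Big[r(s)\sum_xf_t(x)\Big].
\end{equation}
By the spectral theorem, $r(s)=\int e^{-as}\nu(da)$ for a probability measure
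$\nu$ on $[0,\infty)$. Thus $r$ is nonincreasing, and
\begin{equation}\label{first}
h_t(x)\,r(t)\le f_t(x)=E_x[r(t-T_0);\,T_0\le t]\le h_t(x).
\end{equation}

Next set
\[
\varphi_t(x)=E_xe^{-T_0/t},\quad u_t^\pm=1-\varphi_t(\pm1),\quad
U_t=\frac{n_t}2(u_t^++u_t^-),\quad I_t=\sum_x\varphi_t(x).
\]
None of these depends on $\tau_0$. We write $u^+(y)$ for $u^+$ in the
environment seen from $y$; it depends only on the sites to the right of $y$.
For $x\ne0$,
\begin{equation}\label{eqn}
\varphi(x+1)+\varphi(x-1)-2\varphi(x)=2\tau_x\varphi(x)/t .
\end{equation}
So $\varphi$ is convex and decreasing on $\{0,1,\dots\}$. Summing \eqref{eqn}
twice gives the first of the following relations, and using
$\varphi(2)=\varphi(1)(1-u^+(1))$ gives the second:
\begin{gather}
0\le u^+-\frac{1-\varphi(k)}k\le\frac2t\sum_{0<y<k}\tau_y\qquad(k\ge1),
\label{ubound}\\
\frac{u^+}{1-u^+}=\frac{2\tau_1}t+u^+(1).\label{riccati}
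\end{gather}
Let $\hr_t=\int_0^\infty e^{-s}r(st)\,ds$. Conditioning on the first jump, and
using \eqref{first}, we get
\begin{equation}\label{laplace}
\hr_t=\frac{\tau_0}{\tau_0+t(u^++u^-)/2}=\frac{\sigma}{\sigma+U},\qquad
\int_0^\infty e^{-s}f_{st}(x)\,ds=\varphi_t(x)\,\hr_t .
\end{equation}
In particular,
\begin{equation}\label{rhat}
\frac{\eta}{1+U}\le\hr\le\eta\Big(1+\frac1U\Big),\qquad
1-\hr\le\min\{1,U/\sigma\}.
\end{equation}
Since $\hr_t=\int(1+at)^{-1}\nu(da)$, comparison of the integrands gives
\begin{equation}\label{compare}
r(t/2)\le2\hr_t,\quad 1-r(t/2)\ge\tfrac12(1-\hr_t),\quad
1-r(\theta t)\le(1+\theta)(1-\hr_t).
\end{equation}

\begin{lem}\label{Lblocks}
(a) There are variables $H(x,y)\in[0,1]$, depending only on the sites strictly
between $x$ and $y$, such that $E_xe^{-T_y/t}\le H(x,y)$ and
$\E H(x,y)\le Ce^{-c|x-y|/n}$.

(b) For $z\ge1$, we have $\P(nu^+<1/z)\le Ce^{-cz}$ and $\P(nu^+>z)\le C/z$.
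The same bounds hold for $U$.

(c) $\|I\|_4\le Cn$ and $I\ge n/(4U)$.
\end{lem}

\pf{Proof}
Summing \eqref{eqn} twice and using monotonicity gives
$1-\varphi(k)\ge\frac2t\varphi(k)\sum_{y=1}^ky\tau_y$. With $\ell=\lceil n\rceil$,
it follows that
\[
\varphi(2\ell)\le(1+2\Sigma)^{-1},\qquad
\Sigma=\sum_{\ell<y\le2\ell}\min\{\tau_y/b,1\}.
\]
Here $\E\Sigma\ge1$ and $\E\Sigma^2\le\E\Sigma+(\E\Sigma)^2\le2(\E\Sigma)^2$.
The Paley--Zygmund inequality gives $\P(\Sigma\ge\frac12)\ge\frac18$, so
$\E(1+2\Sigma)^{-1}\le\frac{15}{16}$. Now fit as many disjoint blocks of $2\ell$ sites
as possible strictly between $x$ and $y$. Let $H(x,y)$ be the product of the
corresponding independent factors $(1+2\Sigma)^{-1}$. The strong Markov
property proves (a).

For (b) we may assume $z\ge4$. With $k=\lfloor zn/2\rfloor$, the left inequality in
\eqref{ubound} shows that $nu^+<1/z$ implies $\varphi(k)>1/2$, and (a) applies.
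With $k=\lceil2n/z\rceil$, the right inequality shows that $nu^+\le z/2+2\le z$
unless $\sum_{0<y<k}\tau_y>b$, and \eqref{mass} applies.

The first part of (c) follows from (a). The second follows from
$\varphi(x)\ge(1-xu^+)_+$ for $x\ge0$. \qed

\begin{prop}\label{Pheat}
There are variables $D_t(x)$, not depending on $\tau_0$, such that for every
value of $\tau_0$,
\[
f_t(x)\le\eta_t\,D_t(x),\qquad\|D_t(x)\|_4\le Ce^{-c|x|/n_t}.
\]
\end{prop}

\pf{Proof}
By symmetry let $x\ge0$. If $\sigma\ge1$, we use $f_t(x)\le h_t(x)\le eH(x,0)$.
Otherwise we write $f_t(x)=\sigma\,b\,p_t(0,x)$. By \eqref{compare} and \eqref{laplace},
\begin{equation}\label{diag}
b\,p_{t/2}(y,y)\le\frac4{n\,u^+(y)}\qquad(y\in\Z).
\end{equation}
Let $z=\lfloor x/2\rfloor$, and split
$p_t(0,x)=\sum_yp_{t/2}(0,y)p_{t/2}(y,x)\tau_y$ at $z$. The terms with $y\ge z$
contribute at most
\[
E_0[p_{t-T_z}(z,x);\,T_z\le t/2]\le
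e^{1/2}H(0,z)\sqrt{p_{t/2}(z,z)\,p_{t/2}(x,x)} .
\]
The other terms are treated in the same way, starting from $x$. Hence
\[
b\,p_t(0,x)\le C\,\big(H(0,z)+H(x,z)\big)\sum_{y\in\{0,z,x\}}\frac1{n\,u^+(y)} .
\]
The right side involves only positive sites. Let $D_t(x)$ be its sum with
$eH(x,0)$. The norm bound follows from Lemma~\ref{Lblocks}, H\"older's
inequality and $H^8\le H$. \qed

By \eqref{shift}, the proposition gives
\begin{equation}\label{upper}
q_t\le C\kappa_t,\qquad \P(X_t=x)\le\frac C{n_t}\,e^{-c|x|/n_t}.
\end{equation}

\section{The amount of localization}

We prove Theorem~\ref{T1} in the order (b), (a), (c). When $\kappa$ is small, the
environment near any given trap looks homogeneous. The next lemma compares the walk
with a Brownian motion that has one sticky point.

\begin{lem}\label{Lsticky}
Take a sequence of pairs $(F,t)$ along which $\kappa\to0$. Give $\tau_0$
deterministic values such that $\sigma\to v\in[0,\infty]$, and let
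$x/n\to y\ne0$. Then
\[
f_t(x)/\eta\to\pi_v(y)/(v\wedge1)\quad\text{in probability},
\]
where the limit is read as $g(y)$ if $v=0$.
\end{lem}

\pf{Proof}
Assume $y>0$, and note that $n\ge1/\kappa\to\infty$. Under $P_x$ we can write
$T_0=\sum_z\tau_zL_z$, where $L_z$ is the time spent at $z$, before hitting $0$, by
a rate one walk independent of $\tau$. Since $L_z$ is dominated by an exponential
variable of mean $2z$,
\[
\E\Big(\sum_{0<z\le Kn}(\tau_z\wedge b-b/n)L_z\Big)^2
\le\frac{\kappa b^2}n\cdot8(Kn)^3=8K^3\kappa\,t^2 .
\]
The walk passes $Kn$ before $T_0$ with probability at most $x/(Kn)$. Some
$\tau_z$ with $0<z\le Kn$ exceeds $b$ with probability at most $K\kappa$. As
$K$ is arbitrary, $T_0/t-n^{-2}\sum_zL_z\to0$ in probability. Thus the
$P_x$-law of $T_0/t$ converges in probability to the law of the Brownian hitting time of
$0$ from $y$. In particular, for $\lambda>0$,
\[
h_t(x)\to\pi_\infty(y),\qquad\varphi_{t/\lambda}(x)\to e^{-y\sqrt{2\lambda}}
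\]
in probability. Apply \eqref{ubound} at time $t/\lambda$ with
$k=\lceil\delta n\rceil$, use \eqref{mass}, and let $\delta\to0$. This gives
$nu^\pm_{t/\lambda}\to\sqrt{2\lambda}$ in probability.

If $v=\infty$, then $r(t)\to1$ by \eqref{rhat} and \eqref{compare}, and
\eqref{first} finishes the proof. If $v<\infty$, put
$J(s)=f_{st}(x)/\sigma=b\,p_{st}(0,x)$. By \eqref{laplace},
\[
\int_0^\infty e^{-\lambda s}J(s)\,ds
=\frac{\varphi_{t/\lambda}(x)}{\lambda\sigma+n(u^+_{t/\lambda}+u^-_{t/\lambda})/2}
\longrightarrow\frac{e^{-y\sqrt{2\lambda}}}{\lambda v+\sqrt{2\lambda}} .
\]
The limit is the Laplace transform of
$J_\infty(s)=\int_0^\infty e^{-\ell}s^{-1/2}g\big((y+v\ell/2)/\sqrt s\big)\,d\ell$.
The continuity theorem, applied along almost surely convergent subsequences, gives
$\int_1^{1+\e}J\to\int_1^{1+\e}J_\infty$ in probability. For $s\ge1$, the spectral
theorem and the inequality $ae^{-a}\le e^{-a/2}$ give
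\[
|J'(s)|\le b\,\big(p_{t/2}(0,0)+p_{t/2}(x,x)\big).
\]
This bound is tight by \eqref{diag}. Hence $J(1)\to J_\infty(1)$ in probability.
Finally, $J_\infty(1)=\pi_v(y)/v$, and $J_\infty(1)=g(y)$ if $v=0$. \qed

\pf{Proof of Theorem~\ref{T1}(b)}
The function $\Phi(v)/(v\wedge1)^2$ extends to a positive continuous function on
$[0,\infty]$, with value $\int g^2=1/(2\sqrt\pi)$ at $0$.
Proposition~\ref{Pheat} supplies both domination in $x/n$ and uniform integrability.
So in the setting of Lemma~\ref{Lsticky},
\[
\frac1{n\eta^2}\,\E\Big[\sum_xf_t(x)^2\Bigm|\tau_0\Big]\to\frac{\Phi(v)}{(v\wedge1)^2}.
\]
Since $[0,\infty]$ is compact, it follows that
$\E[\sum_xf_t(x)^2\,|\,\tau_0]=(1+o(1))\,n\,\Phi(\sigma)$ uniformly in $\tau_0$.
Now average over $\tau_0$. \qed

The same argument gives a local limit theorem. If $\kappa\to0$, then
$\sigma\to0$ in probability under the probability measure $n\eta\,d\P$, because
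$n\,\E[\eta;\sigma>\delta]\le\kappa/\delta$ for $\delta\le1$. Hence
\begin{equation}\label{llt}
n\,\P(X_t=\lfloor yn\rfloor)\to g(y)\qquad(y\ne0).
\end{equation}

When $\kappa$ is not small, deep traps give the lower bound.

\begin{lem}\label{Ldeep}
For $\delta\in(0,1)$ there are a constant $c_\delta>0$, depending only on $\delta$,
and an event $\mathcal G$, independent of $\tau_0$, such that $\P(\mathcal G)\ge7/8$ and, on
$\mathcal G\cap\{\sigma\ge\delta\}$,
\[
r(t)\ge c_\delta,\qquad\sum_xh_{t/2}(x)^2\ge c_\delta\,n .
\]
\end{lem}

\pf{Proof}
Let $\e=\delta/16$, $k=\lceil\e n\rceil$ and
$\mathcal G=\{\sum_{0<|y|<k}\tau_y\le\delta b\}$. The probability bound follows from
\eqref{mass}. With $t'=\e\delta t$, \eqref{ubound} gives
$t'(u^+_{t'}+u^-_{t'})/2\le2\delta b$ on $\mathcal G$, so $\hr_{t'}\ge1/3$ if $\sigma\ge\delta$.
Then $\nu([0,5/t'])\ge1/6$, and therefore $r(t)\ge\frac16e^{-5/(\e\delta)}$.

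For $1\le x\le k/2$ we have $P_x(T_0<T_k)\ge1/2$. Such an $x$ exists only if
$k\ge2$, and then $k\le2\e n$. The expected number of visits to any site before
$T_0\wedge T_k$ is at most $2x$. Thus $E_x(T_0\wedge T_k)\le2x\delta b\le t/8$ on
$\mathcal G$. Hence $h_{t/2}(x)\ge1/4$ for all $0\le x\le k/2$. \qed

\pf{Proof of Theorem~\ref{T1}(a)}
The upper bound is in \eqref{upper}. By part (b), there is an absolute
$\delta\in(0,1)$ such that $q_t\ge c\kappa$ whenever $\kappa\le2\delta$. Suppose
$\kappa>2\delta$. Since
\begin{equation}\label{ksplit}
\kappa\le\delta+n\,\P(\sigma\ge\delta),
\end{equation}
Lemma~\ref{Ldeep} and \eqref{first} give
$q_t\ge\frac78c_\delta^3\,n\,\P(\sigma\ge\delta)\ge\frac78c_\delta^3\delta$.
As $\kappa\le1$, this suffices. \qed

\pf{Proof of Theorem~\ref{T1}(c)}
Write $f=f_t$ and $h=h_t$. We first show that $f/h$ is nondecreasing on
$\{1,2,\dots\}$, by the path exchange argument of Karlin and McGregor \cite{KM}.
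Run independent walks from $1\le x<x'$, and let $T,T'$ be their hitting times of
$0$. Then
\[
f(x')h(x)-f(x)h(x')=E[\,r(t-T')-r(t-T);\ T\vee T'\le t\,].
\]
The event that the walks meet before $T\wedge T'$ contributes zero, because we may
exchange them at their first meeting. Off this event $T<T'$, and the integrand
is nonnegative.

The function $h$ decreases to $0$ on $\{0,1,\dots\}$. It is convex there, since its
second difference at $x\ge1$ is $2\tau_x\partial_th_t(x)\ge0$. So $h$ is a convex
combination of the functions $(1-x/k)_+$, $k\ge1$. Each of them satisfies
\[
\sum_{x\ge1}(1-x/k)_+^2\le\frac{k-1}3=\frac23\sum_{x\ge1}(1-x/k)_+ ,
\]
and Jensen's inequality gives $\sum_{x\ge1}h^2\le\frac23\sum_{x\ge1}h$. Apply
Chebyshev's sum inequality, with weights $h$, to the oppositely ordered
sequences $f/h$ and $h$. It yields $\sum_{x\ge1}fh\le\frac23\sum_{x\ge1}f$. The same
holds on the negative half-line. Since $\E\sum_xf=1$,
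\begin{equation}\label{deficit}
q_t+\E\sum_xf(h-f)\le\frac23+\frac13\,\P(X_t=0)\le\frac23+\frac C{n_t}.
\end{equation}
This proves the bound on $\limsup q_t$. If $\bar F$ is slowly varying, then $q_t\to2/3$ by the
result of \cite{Mu} quoted in the introduction.

Conversely, suppose $q_t\to2/3$. By \eqref{first} and \eqref{compare},
\[
f(h-f)\ge h_{t/2}^2\;r(t)\,(1-r(t/2))\ge\tfrac12\,h_{t/2}^2\;r(t)\,\frac U{\sigma+U}.
\]
Intersect $\mathcal G$ with $\{U\ge c\}$, which has probability at least $1/2$ for
small $c$. Then \eqref{deficit} forces $n\,\P(\delta\le\sigma\le2)\to0$ for every
$\delta>0$. By (a), $\liminf\kappa_t>0$, so \eqref{ksplit} gives
$\liminf n\,\P(\sigma>2)>0$. Therefore $\bar F(2b)/\bar F(b)\to1$, and the monotone
function $\bar F$ is slowly varying. \qed

\pf{Proof of Corollary~\ref{C1}}
Part (a) follows from Theorem~\ref{T1}(a) and the integral in \eqref{kappa}.
Suppose \eqref{rv} holds with $0<\alpha<2$. Since $\Phi(v)\le C(v\wedge1)^2$,
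Karamata's theorem gives
\[
\frac{\E\,\Phi(\tau_0/b)}{\bar F(b)}\to\int_0^\infty\Phi(v)\,\alpha v^{-1-\alpha}dv .
\]
Insert \eqref{Phi} and integrate first in $v$. The result is
\[
2^{1-\alpha}\,\Gamma(1+\alpha)\,\E\int_0^{\xi\wedge\xi'}(\xi+\xi'-2y)^{-\alpha}dy=\chi_\alpha .
\]
In polar coordinates,
$\chi_1=\frac2\pi\int_0^{\pi/4}\log\cot\vartheta\,d\vartheta=2G/\pi$.
For $\alpha\ge1$ the function $m$ is slowly varying, so $\kappa_t\to0$ and (b) follows.

Under the hypothesis of (c) we have $\kappa_t\to0$, and
$\P(\sigma>\delta)=o(\E\eta^2)$ for each $\delta>0$. Thus only the behavior
$\Phi(v)\sim v^2/(2\sqrt\pi)$ at $0$ matters.

For $0<\alpha<1$ we have $n\bar F(b)\to1-\alpha$ and
$\kappa_t\to2(1-\alpha)/(2-\alpha)$. The uniformity in Theorem~\ref{T1}(b) gives
$q_\infty(\alpha)\sim(1-\alpha)\chi_\alpha$ as $\alpha\uparrow1$, which is (d). \qed

\section{Localization in almost every environment}

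The finite mean case of Theorem~\ref{T2} is proved in \cite[Section 4]{CM}. Assume
$\E\tau_0=\infty$. Fix an integer $K\ge2$, and for $x\ge1$ let
\[
\Sigma_x=\sum_{|y|\le Kx,\ y\ne x}\tau_y,\qquad
\mathcal E_x=\{\tau_x>K^2\Sigma_x\}.
\]
The next lemma is a two-sided version of Kesten's theorem on terms that dominate
the preceding partial sum \cite{Ke}. The integral test in its proof is as in Erickson
\cite{Er}.

\begin{lem}\label{Lio}
Almost surely, $\mathcal E_x$ occurs for infinitely many $x$.
\end{lem}

\pf{Proof}
We first show that $\E[\tau_0/m(\tau_0)]=\infty$. If not, choose $y$ with
$\E[\tau_0/m(\tau_0);\tau_0>y]\le1/2$. Both $m(w)$ and $w/m(w)$ are nondecreasing, so
$w\wedge z\le m(z)\,w/m(w)$ for all $w,z>0$. Hence $m(z)\le y+m(z)/2$ for all $z$,
which contradicts $\E\tau_0=\infty$.

Let $a(j)=\P(\tau_0>K^2(\tau_1+\dots+\tau_j))$, a nonincreasing sequence. Since
$\P(\tau_1+\dots+\tau_j\ge w)\le jm(w)/w$, we have
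\[
\sum_{j\ge0}\P(\tau_1+\dots+\tau_j<w)\ge\frac w{4m(w)} .
\]
Taking $w=\tau_0/K^2$ shows that $B_k=\sum_{j=1}^ka(j)\to\infty$. Also,
\[
\sum_{x\le k}\P(\mathcal E_x)=\sum_{x\le k}a(2Kx)\ge\frac{B_k}{2K}-1 .
\]
If $x<y\le Kx$, then $\mathcal E_x$ and $\mathcal E_y$ are disjoint. If $y>Kx$, then
$\mathcal E_y$ implies that $\tau_y$ exceeds $K^2$ times the sum over the other sites of
$(Kx,Ky]$. That event is independent of $\mathcal E_x$, and there are
$K(y-x)-1\ge y-x$ such sites. Hence
\[
\sum_{x<y\le k}\P(\mathcal E_x\cap\mathcal E_y)\le B_k\sum_{x\le k}\P(\mathcal E_x).
\]
By the Kochen--Stone lemma, infinitely many $\mathcal E_x$ occur with positive
probability. This event is invariant under finite permutations of the sites, so
it has probability one by the Hewitt--Savage law. \qed

\pf{Proof of Theorem~\ref{T2}}
As in \cite{CM}, we check that the walk reaches a dominant trap and is then found there.
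On $\mathcal E_x$, take $t=x\tau_x/K$. The walk reaches $-Kx$ before $x$ with probability
$1/(K+1)$, and $E_0(T_x\wedge T_{-Kx})\le2x\Sigma_x$. Thus $P_0(T_x>t)\le3/K$. Apply
\eqref{compare}, \eqref{laplace} and \eqref{ubound} at the site $x$, with $k=x$, to get
\[
1-P_x(X_t=x)\le\frac{2\,(t/x+\Sigma_x)}{\tau_x}\le\frac4K .
\]
By \eqref{first}, $P_0(X_t=x)\ge1-7/K$. These times $t$ tend to infinity with $x$,
because $\tau_x>\tau_0$ on $\mathcal E_x$. Since $K$ is arbitrary, Lemma~\ref{Lio} completes
the proof. \qed

\section{Scaling limits and aging require regular variation}

Throughout this section $\zeta,\zeta'$ are mean one exponential variables, independent
of each other and of everything else. Set
\[
N_t=\E\,\hr_t=\P(X_{\zeta t}=0).
\]
By \eqref{rhat} and Lemma~\ref{Lblocks}(b), $N_t\asymp1/n_t$. So if $N$ is regularly
varying, its index is $-\gamma$ with $0\le\gamma\le1/2$, by \eqref{scales}. The
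function $\P(X_t=0)$ is monotone and $\liminf\sqrt t\,N_t>0$. Karamata's Tauberian theorem and
the monotone density theorem therefore show that condition (iv) is equivalent to the regular
variation of $N$. We prove three propositions, giving (iv)$\Rightarrow$(i),
(ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(i), and then complete the cycle.

We need the following facts about strings. Let $M$ be a locally finite atomless measure
on $[0,\infty)$ of infinite total mass. For $z>0$, let $y_z$ be the unique positive
decreasing solution of $dy'=zy\,dM$ with $y(0)=1$, and put $W(z)=-y_z'(0)$.
Integration by parts and convexity give
\begin{equation}\label{weyl}
W=\int(y_z')^2dx+z\int y_z^2\,dM,\qquad W'=\int y_z^2\,dM,\qquad
W\le\frac1\e+zM([0,\e])
\end{equation}
for every $\e>0$. \emph{Krein's uniqueness theorem} states that the function $W$
determines $M$; see \cite{DM,KW}.

\begin{prop}\label{Pinverse}
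If $N$ is regularly varying, then so is $m$.
\end{prop}

\pf{Proof}
Let $-\gamma$ be the index of $N$, and put $\alpha=\gamma/(1-\gamma)$. Define
\[
\Psi_t(s)=n_t\,\E(1-e^{-s\sigma_t}).
\]
These functions are concave and increasing, with $\Psi_t(s)\le1+s$ and
$\Psi_t(1)\ge1-1/e$. Every sequence of times tending to infinity thus has a subsequence along
which $\Psi_t\to\Psi$ locally uniformly on $(0,\infty)$ and $n_tN_t\to c_0>0$. We
claim that $\Psi(s)=\Psi(1)s^\alpha$. Given the claim, the function
$\E(1-e^{-s\tau_0})=s\int e^{-su}dm(u)$ varies regularly at $0$ with index $\alpha$,
and Karamata's Tauberian theorem finishes the proof.

Fix $\lambda>0$ and put $v^\pm=n_tu^\pm_{t/\lambda}$. These two variables are i.i.d.
By \eqref{laplace},
\[
n_tN_{t/\lambda}=\E\,\Psi_t(Y),\qquad
Y=\frac{2\lambda\zeta}{v^++v^-}=\lambda\,\frac{n_{t/\lambda}}{n_t}\,
\frac\zeta{U_{t/\lambda}} .
\]
The factor $\lambda n_{t/\lambda}/n_t$ lies between $\lambda$ and $\sqrt\lambda$.
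By Lemma~\ref{Lblocks}(b), the variables $\zeta/U$ are bounded in $L^2$ and tight in
$(0,\infty)$, uniformly in time. Pass to a further subsequence along which $v^+$
converges in law, with limiting Laplace transform $\phi$. Then $Y$ has a limit
$Y_\lambda$ in law, and
\begin{equation}\label{EY}
c_0\lambda^\gamma=\E\,\Psi(Y_\lambda),\qquad\P(Y_\lambda>2\lambda s)=\phi(s)^2 .
\end{equation}

Suppose $\gamma=0$. As $\lambda\to\infty$, $Y_\lambda\to\infty$ in probability, so
$\Psi\le c_0$. For $\lambda\le1$, Jensen's inequality gives
$c_0\le\Psi(C\sqrt\lambda)$. Hence $\Psi$ is constant, as claimed.

Suppose $\gamma>0$. For $\lambda\le1$ we have $\P(Y_\lambda\ge c\lambda)\ge1/2$, so
\eqref{EY} gives $\Psi(s)=O(s^\gamma)$ at $0$. Take Laplace transforms in
\eqref{riccati}, at time $t/\lambda$, and write $v=v^+$ and $n=n_t$:
\[
n\,\E\big[e^{-sv}-e^{-sv/(1-v/n)}\big]=\Psi_t(2\lambda s)\,\E e^{-sv}.
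\]
For fixed $s>0$, $n$ times the bracket tends to $sv^2e^{-sv}$ uniformly in
$0<v<n$. Therefore
\begin{equation}\label{ode}
s\,\phi''(s)=\Psi(2\lambda s)\,\phi(s).
\end{equation}
In particular $\phi'(0)$ is finite, and also $|\phi'(s)|\le1/s$. From \eqref{EY} and
\eqref{ode},
\[
c_0\lambda^\gamma=-2\int_0^\infty\Psi(2\lambda s)\,\phi\,\phi'\,ds
=-2\int_0^\infty s\,\phi''\phi'\,ds=\int_0^\infty(\phi')^2\,ds .
\]
Now consider the string $dM=\Psi(x)\,dx/x$, which does not depend on $\lambda$. With
$z=1/(2\lambda)$, equation \eqref{ode} says that $y_z(x)=\phi(zx)$. By \eqref{weyl},
\[
W(z)-zW'(z)=z\int_0^\infty(\phi')^2ds=c_0\,2^{-\gamma}z^{1-\gamma}\qquad(z>0).
\]
The last part of \eqref{weyl} gives $W(z)=o(z)$ at infinity. Hence $W$ is a positive multiple
of $z^{1-\gamma}$. By scaling, the string $x^{\alpha-1}dx$ has $W$ proportional to
$z^{1/(1+\alpha)}=z^{1-\gamma}$. Krein's theorem shows that $M$ is a multiple of that
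string, which proves the claim. \qed

To handle (ii) we must show that the normalization varies regularly. We do this by
comparing the far tails of the walk at times $t$ and $kt$. Let
$S_t=\max_{s\le t}X_s$. For $x\ge1$, let $\tilde T_x$ be the time spent in
$\{1,2,\dots\}$ before $T_x$, and put $\tilde S_t=\max\{x:\tilde T_x\le t\}$. Then
$\tilde S_t\ge S_t$.

\begin{lem}\label{Lmax}
Let $k,x,\ell\ge1$ be integers. Under $\P$:
\begin{enumerate}
\item[(a)] $\tilde S_{kt}$ is stochastically dominated by a sum of $k$ independent
copies of $\tilde S_t$;
\item[(b)] $\P(S_{kt}\ge kx)\ge\P(S_t\ge x)^k$;
\item[(c)] $\P(\tilde S_t\ge x+\ell)\le(1+x/\ell)\,\P(S_t\ge x)$;
\item[(d)] $\ell\,\P(S_t\ge x+\ell)\le\E(X_t-x)_+$.
\end{enumerate}
\end{lem}

\pf{Proof}
(a) The event $\{\tilde S_t=x\}$ is determined by the path up to $T_{x+1}$, which
involves only sites $y\le x$. Let $\tilde T'_y$ be the time spent to the right of $x$
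before $T_{x+y}$. The sequence $(\tilde T'_y)_{y\ge1}$ is independent of that event and is
distributed as $(\tilde T_y)$. On the event we have $\tilde T_{x+1}>t$, so
$\tilde S_{t+s}\ge x+y$ implies $\tilde T'_y\le s$. Now iterate.

(b) We have $P_0(T_{kx}\le kt)\ge\prod_{i=0}^{k-1}P_{ix}(T_{(i+1)x}\le t)$. Every
factor is nonincreasing in $\tau$, so Harris's inequality applies.

(c) The time $\tilde T_{x+\ell}$ includes the stretch of path that starts at the first visit
to $\ell$ after the last zero before $T_{x+\ell}$. That stretch has law
$P_\ell(\,\cdot\,|\,T_{x+\ell}<T_0)$, and the conditioning event has probability
$\ell/(x+\ell)$. Hence
$P_0(\tilde T_{x+\ell}\le t)\le(1+x/\ell)\,P_\ell(T_{x+\ell}\le t)$. Now average over $\tau$.

(d) $X$ is a local martingale, and its running maximum modulus is integrable by
Lemma~\ref{Lblocks}(a). So it is a martingale, and (d) is Doob's inequality. \qed

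\begin{prop}\label{Plaw}
Condition (ii) implies that $N$ is regularly varying.
\end{prop}

\pf{Proof}
Let $Z$ be the limit in (ii); it is symmetric. By \eqref{upper}, the variables
$X_t/n_t$ have a uniformly bounded exponential moment, and no limit point of them has an
atom at $0$. Hence $a_t/n_t$ is eventually bounded away from $0$ and $\infty$, and $Z$ has a finite
exponential moment. By uniform integrability we may rescale $Z$ and take
$a_t=\E|X_t|$, which is nondecreasing.

\emph{Step 1: $Z$ is unbounded.} By \eqref{upper} and symmetry, there is an absolute
$\delta>0$ with $\P(S_t\ge\delta n_t)\ge1/4$ for large $t$. By \eqref{scales},
$i\,n_{t/i}\ge\sqrt i\,n_t$. So Lemma~\ref{Lmax}(b) gives
$\P(S_t\ge\delta\sqrt i\,n_t)\ge4^{-i}$ for each integer $i\ge1$ and all large $t$. By
Lemma~\ref{Lmax}(d), $\E(Z-y)_+>0$ for every $y$.

\emph{Step 2: $a_t$ is regularly varying.} Fix an integer $k\ge2$, and let $\beta$ be a limit
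point of the bounded ratio $a_{kt}/a_t$. Along a subsequence realizing it, let
$S_t/a_t$, $\tilde S_t/a_t$ and $S_{kt}/a_t$ converge in law to $S$, $\tilde S$ and
$S'$. Tightness follows from Lemma~\ref{Lmax}(c),(d). With $\ell\sim a_t$, that lemma
gives, for $y\ge0$,
\begin{equation}\label{tails}
\begin{gathered}
\P(S>y+1)\le\E(Z-y)_+,\qquad\P(S'>y+1)\le\E(\beta Z-y)_+,\\
\P(\tilde S>y+1)\le(1+y)\,\P(S\ge y),\qquad\P(S>y)\le\P(S'\ge ky)^{1/k}.
\end{gathered}
\end{equation}

Put $\Lambda_Y(\theta)=\log\E e^{\theta Y}$. For nondecreasing functions
$\Lambda,\Lambda':(0,\infty)\to[0,\infty]$, write $\Lambda\preceq\Lambda'$ if for each
$\e>0$ there is $C_\e<\infty$ with
\[
\Lambda(\theta)\le\Lambda'((1+\e)\theta)+C_\e\theta\qquad\text{for all }\theta\ge\e .
\]
This relation is transitive. Integration of the tail shows that
$\Lambda_Y\preceq\Lambda'$ whenever
\[
\P(Y>y+1)\le(1+y)(1+1/\theta)\,e^{\Lambda'(\theta)-\theta y}
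\qquad\text{for all }y\ge0,\ \theta>0 .
\]
Applying Chernoff's bound to the right sides in \eqref{tails}, we obtain
\[
\Lambda_S\preceq\Lambda_Z,\qquad\Lambda_{S'}\preceq\Lambda_{\beta Z},\qquad
\Lambda_{\tilde S}\preceq\Lambda_S,\qquad k\Lambda_S\preceq\Lambda_{S'} .
\]
Also $\Lambda_Z\le\Lambda_S$, and
$\Lambda_{\beta Z}\le\Lambda_{S'}\le k\Lambda_{\tilde S}$ by Lemma~\ref{Lmax}(a).
Together these give
\[
\Lambda_{\beta Z}\preceq k\Lambda_Z\preceq\Lambda_{\beta Z}.
\]
If there were two limit points $\beta<\beta'$, then
$\Lambda_{\beta'Z}\preceq\Lambda_{\beta Z}$. Taking $\e$ small, we would find
$\omega>1$ and $\theta_0>0$ with $\Lambda_Z(\theta_0)<\infty$ and
\[
\Lambda_Z(\omega\theta)\le\Lambda_Z(\theta)+O(\theta)\qquad(\theta\ge\theta_0).
\]
Iteration gives $\Lambda_Z(\omega^i\theta_0)=O(\omega^i)$. Then $Z$ is bounded, contrary to
Step 1. So $a_{kt}/a_t$ converges for every integer $k$, and hence for every positive rational
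$k$. Being monotone, $a_t$ is regularly varying, with some index $\gamma$.

\emph{Step 3: the return probability.} It follows that $X_{\zeta t}/a_t$ converges in law to
$\zeta^\gamma Z$. By \eqref{shift} and \eqref{laplace},
$\P(X_{\zeta t}=x)=\E[\hr\,\varphi(-x)]$. Convexity gives
$1-\varphi(x)\le\min\{1,2|x|U/n\}\le\sqrt{2|x|U/n}$. By \eqref{rhat} and
Lemma~\ref{Lblocks}(b),
\[
0\le N_t-\P(X_{\zeta t}=x)\le\frac Cn\sqrt{|x|/n}.
\]
Summing over $|x|\le\delta a_t$ gives
\[
\P(|X_{\zeta t}|\le\delta a_t)=(2\delta+o(1))\,a_tN_t+O(\delta^{3/2}).
\]
The left side converges for all but countably many $\delta$. Letting $\delta\to0$
shows that $a_tN_t$ converges, and its limit is positive because $N_t\asymp1/n_t$. \qed

We turn to aging. The first lemma identifies times at which the walk is frozen.

\begin{lem}\label{Lflat}
Suppose that $n_{Kt}/n_t\to1$ for every $K\ge1$, along some sequence of times $t$. Then
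$R(t,\theta t)\to1$ along that sequence, for every $\theta>0$.
\end{lem}

\pf{Proof}
By \eqref{scales}, $n_t/n_{K^2t}\le n\,\E[(\sigma/K)\wedge1]\le1$. Subtracting the
expectation for $2K$ from that for $K$ shows that $n\,\E[\sigma;\sigma\le K]\to0$. We have
\[
1-R(t,\theta t)=\E\Big[(1-r(\theta t))\sum_xf_t(x)\Big].
\]
Split according to whether $\sigma\le K$, and use Proposition~\ref{Pheat}, \eqref{compare} and
\eqref{rhat}. Lemma~\ref{Lblocks}(b) gives $\|\min\{1,U/K\}\|_2\le CK^{-1/2}$, so
\[
1-R(t,\theta t)\le C\,n\,\E[\sigma;\sigma\le K]+C(1+\theta)K^{-1/2}.
\]
Take the limit along the sequence and then let $K\to\infty$. \qed

Define the smoothed aging function
\[
A(t,s)=\E R(\zeta t,\zeta's)=\E[I_t\,\hr_t\,\hr_s].
\]
It is nonincreasing in $s$. By \eqref{rhat} and Lemma~\ref{Lblocks},
\begin{equation}\label{Aorder}
A(t,s)\asymp n_t\,\E[\eta_t\eta_s].
\end{equation}
We also note that, for $K\ge1$,
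\begin{equation}\label{shallow}
n_s\,\E[\eta_s;\,\sigma_t\le K]\le K\,m(b_t)/m(b_s).
\end{equation}
The next lemma says that $A$ factorizes when the two times are far apart.

\begin{lem}\label{Lfactor}
Along any sequence of pairs $(t,s)$ with $n_t/n_s\to0$ and $m(b_t)/m(b_s)\to0$,
\[
A(t,s)=(1+o(1))\,N_s\,\E I_t .
\]
\end{lem}

\pf{Proof}
Since $N_s\,\E I_t\asymp n_t/n_s$, we may neglect errors that are $o(n_t/n_s)$.
Split according to whether $\sigma_t\le K$. By \eqref{rhat}, \eqref{shallow} and H\"older's
inequality,
\[
\E[I_t(1-\hr_t)\hr_s]\le C\,\frac{n_t}{n_s}
\Big(K\,\frac{m(b_t)}{m(b_s)}+K^{-1/2}\Big).
\]
So we may replace $A(t,s)$ by $\E[I_t\hr_s]$.

Choose integers $k$ with $k/n_t\to\infty$ and $k/n_s\to0$, and put
\[
I^\circ=\sum_{|x|<k}E_x[e^{-T_0/t};\,T_0<T_k\wedge T_{-k}].
\]
This depends only on the sites $0<|x|<k$. Moreover,
\[
0\le I_t-I^\circ\le k\varphi_t(k)+k\varphi_t(-k)+\sum_{|x|\ge k}\varphi_t(x),
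\]
so $\|I_t-I^\circ\|_2=o(n_t)$ by Lemma~\ref{Lblocks}(a).

Let $U^\circ$ and $\hr^\circ$ be the values of $U_s$ and $\hr_s$ in the environment
obtained by deleting the sites $0<|x|<k$. Then $\hr^\circ$ is independent of
$I^\circ$ and has mean $N_s$. Iterating \eqref{riccati} gives
\[
u_s^+\le u_s^+(k-1)+\frac2s\sum_{0<y<k}\tau_y,\qquad
\frac1{u_s^+}\le k+\frac1{u_s^+(k-1)},
\]
and likewise on the left. By \eqref{mass} and Lemma~\ref{Lblocks}(b), it follows that
$U_s/U^\circ\to1$ in probability. From \eqref{laplace},
\[
|\hr_s-\hr^\circ|\le\eta_s\Big(2+\frac1{U_s}+\frac1{U^\circ}\Big)
\min\Big\{1,\Big|\frac{U_s}{U^\circ}-1\Big|\Big\}.
\]
The factor multiplying $\eta_s$ does not depend on $\tau_0$ and tends to $0$ in $L^2$.
Therefore
\[
\E[I_t\hr_s]=\E[I^\circ\hr^\circ]+o(n_t/n_s)=N_s\,\E I_t+o(n_t/n_s).
\]
\qed

\begin{prop}\label{Paging}
Condition (iii) implies that $m$ is regularly varying.
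\end{prop}

\pf{Proof}
By bounded convergence, $A(t,\theta t)$ has a limit $\mathcal A(\theta)$ for each
$\theta>0$, and $\mathcal A$ is nonincreasing. By \eqref{Aorder}, $A(t,t)\asymp\kappa_t$.
So if $\mathcal A(1)=0$, then $m$ is slowly varying by \eqref{kappa}.

Assume $\mathcal A(1)>0$. By \eqref{kappa}, there is $\delta\in(0,1)$ with
$m(\delta b)\le(1-\delta)m(b)$ for all large $b$. With \eqref{scales} this gives
\begin{equation}\label{posinc}
\lim_{\theta\to\infty}\ \limsup_{t\to\infty}\ m(b_t)/m(b_{\theta t})=0 .
\end{equation}
By \eqref{Aorder} and \eqref{shallow} with $K=1$, for every large $\theta$ we then have
\begin{equation}\label{An}
A(t,\theta t)\asymp n_t/n_{\theta t}\qquad\text{for all large }t .
\end{equation}
In particular $\mathcal A(\theta)>0$ for all $\theta$. There are two cases.

\emph{Case 1: $\mathcal A(\infty)>0$.} By \eqref{An}, there is $B<\infty$ such that
$\limsup_tn_{\theta t}/n_t<B$ for every $\theta$. Take $\theta=j^j$, and write this ratio
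as a product of $j$ ratios of the form $n_{jt'}/n_{t'}$. We find times
$t_j\to\infty$ with $n_{jt_j}/n_{t_j}\le B^{1/j}$. By Lemma~\ref{Lflat}, all the
limits in (iii) equal $1$, so $\mathcal A(1)=1$. Since $\E[I_t\hr_t]=1$,
Lemma~\ref{Lblocks} gives
\[
1-A(t,t)=\E[I_t\,\hr_t(1-\hr_t)]\ge c\,n\,\E[\sigma;\sigma\le1]
=c\Big(1-\frac{b\bar F(b)}{m(b)}\Big).
\]
Thus $b\bar F(b)/m(b)\to1$. As $m(b)=\int_0^b\bar F$, the function $m$ is regularly
varying with index $1$.

\emph{Case 2: $\mathcal A(\infty)=0$.} By \eqref{An}, $\limsup_tn_t/n_{\theta t}\to0$ as
$\theta\to\infty$. Fix $K>1$ and $\e>0$. By \eqref{posinc} and
Lemma~\ref{Lfactor}, for $\theta$ large enough,
\[
\limsup_{t\to\infty}\Big|\log\frac{N_{K\theta t}}{N_{\theta t}}
-\log\frac{\mathcal A(K\theta)}{\mathcal A(\theta)}\Big|\le\e .
\]
So the upper and lower limits of $\log(N_{Kt}/N_t)$ are finite and differ by at most $2\e$.
As $\e$ and $K$ are arbitrary, $N$ is regularly varying, and Proposition~\ref{Pinverse}
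applies. \qed

\pf{Proof of Theorem~\ref{T3}}
By the three propositions, it remains to show that (i) implies (ii) and (iii). The
concave function $m$ has index $1-\alpha$ with $0\le\alpha\le1$. For $\alpha<1$ this is
equivalent to \eqref{rv}, by Karamata's theorem and the monotone density theorem.

For $0<\alpha<1$, conditions (ii) and (iii) are the results of \cite{FIN02} quoted in the
introduction; for (iii) see also \cite{No}. For $\alpha=0$, (ii) is
\cite[Corollary 1.5]{Mu}. In that case $n_t$ is slowly varying, so (iii) follows from
Lemma~\ref{Lflat}. For $\alpha=1$ we have $\kappa_t\to0$. Then \eqref{llt} and
Scheff\'e's lemma show that $X_t/n_t$ is asymptotically standard normal. Finally,
Proposition~\ref{Pheat} and \eqref{scales} give
$R(t,\theta t)\le C\,n_t\,\E[\eta_t\eta_{\theta t}]\le C(1+1/\theta)\,\kappa_t\to0$. \qed

\end{document}
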